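# Antiferromagnetic spin correlation of SU(N) Mott insulators: exact solution for uniform and dimerized lattices in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** At fixed entropy, atoms with more spin components develop stronger antiferromagnetic correlations. This was observed for SU(4) fermions in a dimerized lattice and explained with isolated dimers. We solve the coupled lattice in the Heisenberg regime, in the limit of large N followed by large coordination number z. For any dimerization and any temperature on the scale J√z, we prove a variational formula for the free energy. It has the Sachdev-Ye form, although the lattice has no disorder. In the uniform lattice at entropy ln N − Δ per site, the nearest-neighbor singlet fraction exceeds 1/2 by an amount of order 1/√z, whose coefficient we determine. At fixed N this excess is at most of order 1/z, even in the ground state. The correlation between dimers survives arbitrarily strong dimerization.

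---

Alkaline-earth-like fermions in optical lattices realize the Fermi-Hubbard model with SU(N) symmetry. Ozawa, Taie, Takasu and Takahashi [1] measured the singlet fraction of such a gas in a dimerized cubic lattice and found it larger for N = 4 than for N = 2 at equal entropy. They attributed the enhancement to Pomeranchuk cooling. Their calculation treats the dimers as isolated, and they applied it only when the strong tunneling exceeds the weak one by a factor of ten or more. Later experiments reached SU(6) in uniform lattices [2], measured the equation of state [3], and achieved spin-resolved microscopy [4].

Theory has not kept pace beyond one dimension. Chains can be treated by Bethe ansatz and Monte Carlo methods [5–7], but the coldest two- and three-dimensional data of Ref. [2] lie beyond the calculations reported there. Romen and Läuchli [8] found numerically that the correlation on the square lattice at high temperature depends mainly on the entropy deficit ln N − s, where s is the entropy per site. The usual large-N theory takes a number of atoms per site proportional to N [9]. To our knowledge, no exact relation between entropy and correlation has been obtained for one atom per site on a lattice of dimension greater than one.

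In this work, we obtain this relation in the limit of large N and large dimension, from isolated dimers to the uniform lattice. For one atom per site and strong repulsion, the system is described by

$$
H=J_{\rm d}\sum_{\text{strong}}P_{xy}+J\sum_{\text{weak}}P_{xy},\qquad J_{\rm d},J>0, \tag{1}
$$

where $P_{xy}$ exchanges the spins of neighboring sites of $\mathbb Z^d$. As in Ref. [1], strong and weak bonds alternate along the first axis, and all other bonds are weak. A dimer has $z=2(d-1)$ transverse neighbors. The uniform lattice is the case $J_{\rm d}=J$. We quantify the correlation by the singlet excess

$$
\chi=2p_{\rm s}-1=-\langle P_{xy}\rangle , \tag{2}
$$

where $p_{\rm s}$ is the probability that the bond is antisymmetric. An SU(N)-invariant pair is entangled exactly when $\chi>0$ [10]. For $N\to\infty$, $\chi$ also equals the singlet-triplet oscillation amplitude of the bond.

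We begin with the solution. Set $k_{\rm B}=1$ and, for $n$ sites,

$$
\kappa=\beta J_{\rm d},\qquad g=\beta J\sqrt z,\qquad 
p=\lim_{n\to\infty}\frac1n\ln\frac{\operatorname{Tr}e^{-\beta H}}{N^n}. \tag{3}
$$

The scaling of $J$ is the one familiar from lattice fermions in infinite dimensions [11].

A *chord* is a pair of imaginary times $0<\tau<\tau'<1$. It represents an atom that leaves a site and later returns. Two chords cross if their endpoints interlace. For a function $K(\tau,\tau')\ge0$, let

$$
W_0(K)=\sum_{m\ge0}\frac1{m!}\int_{\text{no crossing}}\prod_{l=1}^mK(\tau_l,\tau_l')\,d\tau_l\,d\tau_l' . \tag{4}
$$

Label the two sites of a dimer by a *layer* index $i=1,2$, and call an exchange on the strong bond a *flip*. The dimer has two *tracks*. Track $\alpha$ starts in layer $\alpha$ and changes layer at every flip, and $\alpha(\tau)$ denotes its layer at time $\tau$. For four functions $K_{ij}\ge0$, let

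$$
W(K)=\sum_{m\ \rm even}\kappa^m\int_{0<t_1<\dots<t_m<1}d^mt\ \prod_{\alpha=1,2}W_0\!\left(K_{\alpha(\tau)\alpha(\tau')}(\tau,\tau')\right), \tag{5}
$$

where the $t_l$ are the flip times. Our main result is that, for all $\kappa\ge0$ and $g>0$,

$$
\boxed{\ \lim_{d\to\infty}\lim_{N\to\infty}p=\varphi(\kappa,g)=\frac12\max_{K\ge0}\left[\ln W(K)-\frac{\|K\|^2}{2g^2}\right]\ } \tag{6}
$$

with $\|K\|^2=\sum_{ij}\int_{\tau<\tau'}K_{ij}^2$. The proof is given in S.1–S.4 of the Supplemental Material. It does not assume high temperature or the absence of a phase transition.

Since $p$ is convex, the correlations on strong and weak bonds converge wherever $\varphi$ is differentiable:

$$
\chi_{\rm d}\to2\,\partial_\kappa\varphi,\qquad \sqrt z\,\chi_{\rm w}\to2\,\partial_g\varphi . \tag{7}
$$

For $g\to0$ we recover the isolated-dimer result $\varphi=\frac12\ln\cosh\kappa$. For the uniform lattice, $\kappa=g/\sqrt z\to0$, and Eq. (6) becomes

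$$
\varphi_0(g)=\max_{K\ge0}\left[\ln W_0(K)-\frac1{2g^2}\int_{\tau<\tau'}K^2\right]. \tag{8}
$$

For $g<1$ the maximizer is unique and depends only on $u=\tau'-\tau$ (S.2). Writing $R(u)$ for the sum (4) on an interval of length $u$, it obeys

$$
R'(u)=\int_0^u\Sigma(v)R(u-v)\,dv,\qquad \Sigma(u)=K(u)R(u)=g^2\,\frac{R(u)^2R(1-u)}{R(1)}, \tag{9}
$$

with $R(0)=1$. This is a non-crossing equation [12] with the self-energy that Sachdev and Ye found for magnets with random infinite-range exchange [13]. Here the exchange is uniform and connects only nearest neighbors.

Equations of this type are known to arise without disorder in specially constructed fermion models [14–16]. Non-crossing rules also govern lattices with random local interactions of large local dimension [17,18], and chord diagrams have been used to derive the Sachdev-Ye-Kitaev free energy at high temperature [19]. The exchange operators in Eq. (1) satisfy additional relations, such as the braid relation. The main step of our proof shows that these relations do not affect the free energy in high dimension.

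To see how the large spin enhances the correlation, we now fix the entropy of the uniform lattice at $s=\ln N-\Delta$. Let $\chi(\Delta)$ be the largest mean singlet excess among states of at least this entropy. This is the value in the thermal state with that entropy. For every $\Delta>0$ we find (S.5)

$$
\lim_{d\to\infty}\lim_{N\to\infty}\sqrt z\,\chi(\Delta)=f(\Delta)=2\inf_{g>0}\frac{\varphi_0(g)+\Delta}{g}. \tag{10}
$$

The function $f$ is the high-dimensional counterpart of the curve studied in Ref. [8]. It satisfies

$$
\chi_{\rm dim}(\Delta)\le f(\Delta)\le2\min(\sqrt\Delta,1), \tag{11}
$$

where $\chi_{\rm dim}$ is the singlet excess of isolated $N=\infty$ dimers at the same entropy. Moreover, $f(\Delta)\ge2(2/3)^{3/2}>1.08$ once $\Delta\ge\frac23\ln2$.

For comparison, every state at finite $N$ obeys the monogamy bound

$$
\chi\le\frac{N-1}{2d}. \tag{12}
$$

Thus the large-N magnet, cooled by any fixed amount $\Delta$ below its maximum entropy, has a singlet excess larger than the SU(2) *ground state* can have, by a factor of order $\sqrt z$. The same holds with any fixed spin in place of SU(2). An SU(2) atom has one unit of singlet excess to share among its neighbors, whereas at large N the total grows as $\sqrt z$.

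Finally, we turn to the dependence on dimerization. For every $\kappa$ and $g$,

$$
\varphi(\kappa,g)\ge\tfrac12\ln\cosh\kappa+\varphi_0(g/\sqrt2), \tag{13}
$$

and the difference between the two sides vanishes as $\kappa\to\infty$ (S.5). Forming antisymmetric dimers uses an entropy of only $\frac12\ln2$ per site. The remaining spins then have the thermodynamics of the uniform lattice with exchange $J/\sqrt2$. In particular, in the limit of Eq. (6),

$$
\liminf\sqrt z\,\chi_{\rm w}\ge\frac1g\ln\cosh\frac g{\sqrt2}>0\qquad\text{for every }\kappa. \tag{14}
$$

The weak bonds therefore stay entangled however strong the dimers are. An SU(2) dimer frozen into its singlet is instead a pure state, uncorrelated with its neighbors. The isolated-dimer calculation cannot detect this difference.

These results have a definite scope. They concern a homogeneous system in the Heisenberg regime, with $N\to\infty$ taken first, and we have no error estimate at $N=4$, $d=3$. Equation (12) shows that Eq. (10) requires $N$ to be at least of order $\sqrt z$. Whether $N\gg\sqrt z$ suffices remains open. For $g\ge1$, Eq. (6) holds, but we have not shown that its maximizer is unique or invariant under time translation. As a check, the expansion $\varphi_0=g^2/4-g^4/24+O(g^6)$ agrees through fourth order with the $N=\infty$ high-temperature series of the uniform lattice in every dimension, when $z$ is taken as the coordination number $2d$.

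In conclusion, we have replaced the isolated-dimer description of the Pomeranchuk enhancement by an exact solution of the coupled lattice at large N and high dimension. The enhancement changes how the singlet excess scales with coordination number, from $1/z$ to $1/\sqrt z$. In a dimerized lattice it also appears on the weak bonds, which could be examined with singlet-triplet oscillations along a transverse axis.

---

# Supplemental Material

Throughout, $b=\beta J=g/\sqrt z\le1$, and $C$ denotes constants that depend only on $\kappa$ and $g$.

## S.1 Expansion in swaps

Removing a bond changes $\ln\operatorname{Tr}e^{-\beta H}$ by at most $\beta$ times its coupling, uniformly in $N$. Cutting the lattice into boxes therefore shows that the limits $n\to\infty$ and $N\to\infty$ exist and commute. The same bound shows that $p$ is Lipschitz in $\kappa$, so the uniform lattice is covered by $\kappa=0$.

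Removing the weak bonds along the first axis changes $p$ by at most $b/2$, which vanishes as $d\to\infty$. What remains is a stack of independent bilayers. We consider one box of $\nu=L^{d-1}$ dimers and $n=2\nu$ sites. An *edge* is a pair of neighboring dimers. It carries one weak bond in each layer.

We use the standard expansion in random transpositions [20]. A *word* is a finite set of swaps, each specified by a bond and a time in $[0,1]$. A flip has weight $\kappa\,d\tau$ and a weak swap has weight $b\,d\tau$. Place a labeled particle on each site and let the swaps act in time order.

A word with $k$ swaps, whose permutation has $c$ cycles, contributes its weight times $(-1)^kN^{c-n}$ to $N^{-n}\operatorname{Tr}e^{-\beta H}$. As $N\to\infty$, only *closed* words survive, in which every particle returns to its site. They have even $k$. Let $Z$ be their total weight. We must prove that $n^{-1}\ln Z\to\varphi$ as $L\to\infty$ and then $d\to\infty$.

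A chord of type $(i,j)$ has its first end in layer $i$ and its second in layer $j$. A set of flips and typed chords on one dimer is *admissible* if:

- the number of flips is even;
- the two ends of each chord lie on the same track;
- chords on the same track do not cross.

Deleting chords preserves admissibility. Equation (5) is the total weight of admissible sets when chords have weight $K_{ij}\,d\tau\,d\tau'$.

A *chord configuration* of the lattice consists of flips and of typed chords on edges, with weight $b^2d\tau\,d\tau'$ per chord, such that the set at every dimer is admissible. Replacing each chord by two swaps gives a closed word. Indeed, no other end lies on either track of the shortest chord during its lifetime, so its two swaps cancel. Repeating this leaves an even number of flips on each dimer.

Divide $[0,1]$ into $B$ equal bins. Let $Z_B$ be the total weight of chord configurations in which each dimer has at most one flip or chord end per bin. We evaluate $Z_B$ in S.3 and compare it with $Z$ in S.4.

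We also need two elementary estimates. Suppose that objects carry a weight measure of total mass $\Lambda\le Cn$. The weight of a family of finite sets of objects is $e^\Lambda$ times its probability under the Poisson process with that intensity.

**(P1)** If a pattern of objects has at most $\lambda n$ expected occurrences and $e\lambda\le\delta$, the probability of at least $\delta n$ disjoint occurrences is at most $(e\lambda/\delta)^{\delta n}$. This holds because the expected number of collections of $k$ disjoint occurrences is at most $(\lambda n)^k/k!$.

**(P2)** Suppose that, outside an event of probability $e^{-\Lambda}$, every member of a family $\mathcal A$ becomes a member of $\mathcal B$ after deleting at most $\epsilon n$ objects, with $\epsilon\le1$. Then

$$
{\rm weight}(\mathcal A)\le1+{\rm weight}(\mathcal B)\,e^{\epsilon(C+\ln(1/\epsilon))n}. \tag{S1}
$$

This follows from $\sum_{k\le\epsilon n}\Lambda^k/k!\le\epsilon^{-\epsilon n}e^{\epsilon\Lambda}$.

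## S.2 Single-dimer functional

The term of $W$ with $m$ chords is the integral of $K^{\otimes m}$ against a bounded function, and is at most $e^\kappa\|K\|_1^m/m!$. Hence $W$ is continuous in $L^1$, is weakly continuous on bounded subsets of $L^2$, and satisfies $\ln W\le\kappa+\|K\|_1$. The maximum in Eq. (6) is therefore attained.

Let $Q_{ij}(\tau,\tau')=\delta\ln W/\delta K_{ij}(\tau,\tau')$. Since deletion preserves admissibility, $Q_{ij}$ is the probability, in the ensemble defined by $W$, that this chord can be added. Thus $Q\ge0$, and $\sum_jQ_{ij}\le1$ because the flips determine $j$ from $i$. Every maximizer satisfies

$$
K_{ij}=g^2Q_{ij},\qquad\text{so that}\qquad 0\le K_{ij}\le g^2. \tag{S2}
$$

For typed chords $u$ and $v$, we have $\delta Q(u)/\delta K(v)=Q_2(u,v)-Q(u)Q(v)$, where $Q_2$ is the probability that both can be added together. Both terms lie in $[0,Q(v)]$, and $\sum_{ij}\int_{\tau<\tau'}Q_{ij}\le1$. So $K\mapsto g^2Q$ is a contraction in the supremum norm for $g<1$, and the maximizer is unique. The functional is invariant under rotations of the time circle, so the unique maximizer is invariant too.

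At $\kappa=0$ we have $W=W_0(K_{11})W_0(K_{22})$, which gives Eq. (8). For a rotation-invariant $K$, an added chord of length $u$ separates the other chords into two arcs, so $Q=R(u)R(1-u)/R(1)$. Splitting a diagram at the chord that closes last gives

$$
R(u)=1+\int_0^udt\int_0^tdv\,K(v)R(v)R(t-v). \tag{S3}
$$

Together with Eq. (S2), this is Eq. (9).

## S.3 Mean-field limit of the chord gas

Give each chord a label $\ell$ that records its type and its two bins. Let $q$ be the number of labels and $a=g^2/B^2$. For a set $\sigma$ of labels, let $w(\sigma)$ be the total weight of flip sets that make $\sigma$ admissible with at most one event per bin. Deleting labels does not decrease $w$. Define

$$
W_B(k)=\sum_\sigma w(\sigma)\prod_{\ell\in\sigma}k_\ell,\qquad
\varphi_B=\frac12\max_{k\ge0}\Big[\ln W_B(k)-\sum_\ell\frac{k_\ell^2}{2a}\Big]. \tag{S4}
$$

The sum $W_B(k)$ is part of $W(K)$ for the step function $K=B^2k$, and $\sum_\ell k_\ell^2/a=\|K\|^2/g^2$. Hence $\varphi_B\le\varphi$.

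Conversely, average a maximizer of Eq. (6) over the cells of the binning and set it to zero on diagonal cells. The result converges in $L^1$, has no larger $L^2$ norm, and is bounded by $g^2$. Diagrams with two events in one bin then have weight $O(1/B)$. Hence $\varphi_B\to\varphi$.

We now show that, for fixed $B$,

$$
n^{-1}\ln Z_B\to\varphi_B\qquad(L\to\infty,\ \text{then }d\to\infty). \tag{S5}
$$

Closing the box into a torus increases $Z_B$ by a factor of at most $e^{Cn/L}$, since chords on the new edges can be deleted. We take $L$ even, so the dimers form a $z$-regular bipartite graph. Let $\sigma_X$ be the label set at dimer $X$, and let $V_\ell=\{X:\ell\in\sigma_X\}$. Then

$$
Z_B=\sum_{\{\sigma_X\}}\prod_Xw(\sigma_X)\prod_\ell(a/z)^{|V_\ell|/2}\,{\rm pm}(V_\ell), \tag{S6}
$$

where pm counts the perfect matchings of the induced subgraph.

*Upper bound.* Brègman's inequality [21] states that the permanent of a 0–1 matrix with row sums $D_X$ is at most $\prod_X(D_X!)^{1/D_X}$. Applying it to rows and to columns gives ${\rm pm}(V)\le\prod_{X\in V}(D_X!)^{1/2D_X}$, where $D_X$ is the degree within $V$.

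Fix $\gamma>0$. For large $z$ we have $(D!)^{1/D}\le(D+\gamma z)/e$ whenever $1\le D\le z$. Let $m_\ell(X)$ be the fraction of neighbors of $X$ that lie in $V_\ell$, and set $k_\ell(X)^2=a[m_\ell(X)+\gamma]$. Using $|V_\ell|=\sum_Xm_\ell(X)$, we obtain

$$
Z_B\le e^{\gamma q\nu/2}\sum_{\{\sigma_X\}}\prod_X\Big[w(\sigma_X)\prod_{\ell\in\sigma_X}k_\ell(X)\ e^{-\sum_\ell k_\ell(X)^2/2a}\Big]. \tag{S7}
$$

If the $k_\ell(X)$ were fixed, each factor would sum to at most $e^{2\varphi_B}$. We reduce to that case by the covering argument of Ref. [22].

The vector $m_\ell$ is the normalized adjacency matrix applied to the indicator of $V_\ell$. The squared eigenvalues of this matrix sum to $\nu/z$, so at most $\nu/(z\delta^2)$ eigenvalues exceed $\delta$ in modulus. Covering a ball of radius $\sqrt\nu$ in their eigenspace, we find at most $(3/\delta)^{\nu/(z\delta^2)}$ vectors such that every $m_\ell$ is within Euclidean distance $2\delta\sqrt\nu$ of one of them. These vectors can be clipped to $[0,1]^\nu$.

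Replacing $m_\ell$ by such a vector changes the logarithm of the product in Eq. (S7) by at most $\delta(1+1/\gamma)\nu$. Summing over the choices of vectors gives

$$
\frac{\ln Z_B}\nu\le2\varphi_B+q\Big[\frac\gamma2+\delta\Big(1+\frac1\gamma\Big)+\frac{\ln(3/\delta)}{z\delta^2}\Big]. \tag{S8}
$$

We let $z\to\infty$, then $\delta\to0$, then $\gamma\to0$.

*Lower bound.* Let $M(V;\lambda)$ be the sum of $\lambda^{\rm size}$ over all matchings of the subgraph induced by $V$. Lelarge [23] proved that, in a bipartite graph, for any $x_e\ge0$ with vertex sums $x_X\le1$,

$$
\ln M\ge\sum_e\Big[x_e\ln\frac\lambda{x_e}+(1-x_e)\ln(1-x_e)\Big]-\sum_X(1-x_X)\ln(1-x_X).
$$

In particular,

$$
\ln M\ge\sum_ex_e\Big[\ln\frac\lambda{x_e}-1\Big]. \tag{S9}
$$

Give each unmatched label a weight $\eta>0$. Deleting unmatched labels shows that

$$
(1+\eta)^{q\nu}Z_B\ge\sum_{\{\sigma_X\}}\prod_Xw(\sigma_X)\prod_\ell\eta^{|V_\ell|}M\!\Big(V_\ell;\frac a{z\eta^2}\Big). \tag{S10}
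$$

Let $k$ maximize Eq. (S4). Draw the $\sigma_X$ independently with probability $w(\sigma)\prod_{\ell\in\sigma}k_\ell/W_B(k)$, and let $m_\ell$ now denote the probability that $\ell\in\sigma$. Labels with $m_\ell=0$ can be dropped.

In $V_\ell$, put $x_e=(1-\gamma)/(zm_\ell)$ on each edge whose two endpoints have degree at most $zm_\ell/(1-\gamma)$, and put $x_e=0$ elsewhere. By the law of large numbers, the expected number of such edges is $\frac12\nu zm_\ell^2[1-o(1)]$ as $z\to\infty$. Jensen's inequality in Eq. (S10), together with Eq. (S9), gives

$$
\frac{\ln Z_B}\nu+q\ln(1+\eta)\ge\ln W_B(k)+\sum_\ell m_\ell\Big[\ln\frac\eta{k_\ell}+\frac{1-\gamma}2\Big(\ln\frac{am_\ell}{(1-\gamma)\eta^2}-1\Big)\Big]-o(1).
$$

As $\gamma\to0$, the parameter $\eta$ cancels on the right. The inequality

$$
\frac m2\,[\ln(am)-1]\ge m\ln k-\frac{k^2}{2a}
$$

then bounds the right side below by $2\varphi_B$. Letting $\eta\to0$ proves Eq. (S5).

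## S.4 Reduction from closed words to chords

*Lower bound on Z.* A chord configuration with at most one chord per edge is determined by its word, so these configurations have total weight at most $Z$.

Take chords and flips as the objects in S.1. The expected number of pairs of chords on a common edge is at most $Cn/z$. For fixed $\delta$ and large $z$, (P1) shows that a maximal disjoint family of such pairs has at most $2\delta n$ chords, outside an event of probability $e^{-\Lambda}$. Deleting them leaves at most one chord per edge. Hence (P2) gives

$$
Z_B\le1+Z\,e^{2\delta(C+\ln(1/2\delta))n}.
$$

Using Eq. (S5), and letting $\delta\to0$ and $B\to\infty$, we find $\liminf n^{-1}\ln Z\ge\varphi$.

The upper bound takes four steps.

*Step 1: encoding a closed word.* A weak swap moves two particles one *step* each, in opposite directions along an axis. In a closed word, a particle makes equally many steps in the two directions of each axis. Pair its $k$th positive step with its $k$th negative step along that axis. Call the earlier step of a pair *outward* and the later one a *return*.

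A weak swap is then of one of three kinds:

- a *birth*, with two outward steps;
- a *relay*, with one outward step and one return;
- a *death*, with two returns.

Start from an outward step at a birth and follow it to its return. If that occurs at a relay, continue with the outward step of the other particle, and repeat until a death is reached. We call this sequence a *thread*. All its outward steps have the same direction.

Each birth starts one positive and one negative thread. Each relay lies on exactly one thread. Each death ends one positive and one negative thread.

For each birth we record an *item*, consisting of its bond, its time $\tau$, the relay times on both its threads, and the time $\tau'$ at which its positive thread ends. Every weak-swap time is thereby recorded exactly once.

The items and flips determine the word, by reading forward in time. At a recorded time, the particle carrying the thread steps against the thread's direction, in its current layer. At a relay, the thread passes to the other particle. This rule can be applied to any set of items and flips if we skip moves that would leave the box.

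Give an item the weight $b^{2+\#\text{relays}}$ times Lebesgue measure on its times, all later than $\tau$. Then $Z$ is the weight of the sets of items and flips that encode closed words. The total item weight per bond is at most $b^2e^{2b}\le C/z$, so $\Lambda\le Cn$.

*Step 2: typical encodings.* We say that an item *touches* the two dimers of its birth edge, and that a flip touches its own dimer. We use two patterns.

- A *collision* consists of one or two objects that touch a common dimer and have two of their flip, birth or death times in the same bin. The expected number of collisions is at most $Cn/B$.
- For an integer $r$, a *cluster* is a set of at most $r^2$ items whose birth edges all lie in $X+\sum_{\mu\in I}[-2r,2r]e_\mu$ for some dimer $X$, where $I$ is the set of their axes. It is *degenerate* if two of its items have the same axis.

A degenerate cluster of $m$ items has at most $z^{m-1}$ choices of $I$. Given $X$ and $I$, each item has a number of possible bonds bounded in terms of $r$, each of weight at most $C/z$. The expected number of degenerate clusters is thus $O(n/z)$ for fixed $r$.

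There is a constant $C_1$, depending only on $\kappa$ and $g$, with the following property. Fix $\delta\in(0,1)$, set $r=\lceil(4C_1+2)/\delta\rceil$ and $\omega(x)=C_1/\ln(1/x)$, and take $B$ and $z$ large. Outside an event of probability $e^{-\Lambda}$:

(a) There are at most $C_1n$ objects.

(b) Every set $S$ of dimers is touched by at most $n\,\omega(|S|/n)$ objects. Every set $S$ of particles takes part in at most $n\,\omega(|S|/n)$ births.

(c) There are at most $\delta n$ relays.

(d) There are fewer than $\delta n$ disjoint collisions, and fewer than $\delta n/r^2$ disjoint degenerate clusters.

Statement (a) is a Poisson tail bound, and (d) follows from (P1). For (c), the expectation of $b^{-\#\text{relays}}$ is at most $e^{Cn}$, so the failure probability is at most $e^{Cn}b^{\delta n}$.

For (b), let $Y_S$ be either count. The positions of the particles just before time $\tau$ depend only on earlier births and flips. In both cases, therefore, $Y_S$ counts events with predictable rate at most $C|S|$, and $\mathbb E\,e^{\theta Y_S}\le\exp(C|S|e^\theta)$. Taking $e^\theta=n/|S|$ bounds the failure probability by $e^{(C-C_1)n}$. A union bound over the sets $S$ proves (b) for large $C_1$.

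*Step 3: most particles and dimers are regular.* Consider the encoding of a closed word satisfying (a)–(d). Choose maximal disjoint families of collisions and of degenerate clusters.

Call a particle *exceptional* if it makes more than $r$ steps, takes part in a relay, or takes part in the birth of an item in a chosen cluster. There are at most $(4C_1+2)n$ steps in total, so at most $5\delta n$ particles are exceptional.

Call a particle *regular* if neither it nor any particle it meets in a weak swap is exceptional. Call a dimer *good* if it is visited only by regular particles and is touched by no chosen collision.

By (b) and (c), a set of $xn$ particles makes at most $[4\omega(x)+2\delta]n$ steps. Put $h(x)=x+4\omega(x)+2\delta$. Then at most $nh(5\delta)$ particles are not regular, and at most $n[h(h(5\delta))+4\delta]$ dimers are not good. By (b), these dimers are touched by at most $\epsilon n$ objects, where

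$$
\epsilon=\omega\big(h(h(5\delta))+4\delta\big)\to0\qquad\text{as }\delta\to0. \tag{S11}
$$

*Step 4: good dimers carry admissible chords.* The *items of a particle* are those in whose births it takes part. Let $x$ be a regular particle. All outward steps of $x$ and of its partners occur at births. Their items number at most $r^2$, and they form a cluster based at the initial dimer of $x$. This cluster is disjoint from the chosen ones, so by maximality its axes are distinct.

Let $u$ be an item of $x$, with axis $\mu$, born at time $\tau$ between $x$ and $y$. The return of $x$ along $\mu$ occurs at a death. The other particle in that death has an item with axis $\mu$, which must be $u$. So $x$ and $y$ return together at time $\tau'$, and $u$ has no relays.

These are the only steps of $x$ and $y$ along $\mu$, so their $\mu$ coordinates always differ by one. They therefore cannot swap along another axis, and their remaining axes are disjoint. Their relative position is the same just after $\tau$ as just before $\tau'$. Their net displacements in between are thus equal, and lie along disjoint axes, so both vanish. This has two consequences:

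- The item $u$ dies on its birth edge, so it is a chord.
- Every other item of $x$ has both or neither of its times in $(\tau,\tau')$.

Now let $X$ be a good dimer. Every weak swap at $X$ is an end of such a chord. Suppose that $x$ enters track $\alpha$ of $X$ at the birth time $\tau$ of a chord. We claim that $x$ is on that track just before $\tau'$, and that all ends on the track in between belong to chords nested inside $(\tau,\tau')$.

We use induction on $\tau'-\tau$. While $x$ stays on the track, no other end can lie on it. The first time $x$ leaves, it does so at the birth of a shorter chord $u_1$. By the induction hypothesis, the particle that replaces it is on track $\alpha$ when $u_1$ dies, and the intervening ends are nested inside $u_1$. So $x$ returns to track $\alpha$. All items of $x$ born since $\tau$ have then died, and the argument repeats until $\tau'$. This proves the claim.

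Thus each chord at $X$ has both ends on one track, and chords on a track do not cross. Each track also ends with the particle it started with. Since the word is closed, the number of flips at $X$ is even. The set at $X$ is therefore admissible. It has at most one event per bin, by maximality of the chosen collisions.

Delete all objects that touch a dimer that is not good. What remains is a chord configuration counted by $Z_B$, with the same weight, the second layer index of each chord being determined by the flips. By (P2),

$$
Z\le1+Z_B\,e^{\epsilon(C+\ln(1/\epsilon))n}. \tag{S12}
$$

Equations (S5) and (S11), with $\varphi_B\le\varphi$, give $\limsup n^{-1}\ln Z\le\varphi$. This completes the proof of Eq. (6).

## S.5 Entropy dependence and explicit bounds

*Fixed entropy.* In finite volume, write $p(\beta)$ for the quantity in Eq. (3) before the limit. The Gibbs variational principle gives

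$$
\max\{-\operatorname{Tr}(\rho H)/n:\ S(\rho)\ge n(\ln N-\Delta)\}=\inf_{\beta>0}\frac{p(\beta)+\Delta}\beta . \tag{S13}
$$

This infimum passes through the limits in $n$, $N$ and $d$. To see this, use $g$ as the variable. Each function $p$ is convex, vanishes at zero, and converges uniformly on compact subsets of $(0,\infty)$.

Small $g$ is excluded by Jensen's inequality, which gives $p\ge-\text{const}\times g$ uniformly within each limit. At $N=\infty$ it gives $p\ge0$. For $g\ge G$, convexity gives $(p(g)+\Delta)/g\ge p(G)/G$, which is within $\Delta/G$ of the value at $G$. Since the uniform lattice has energy $-Jd\chi$ per site, Eq. (10) follows.

*Lower bounds.* Take $K=c^2/\cosh[c(\tau'-\tau)]$ in Eq. (8). Equation (S3) holds for any $K$ that depends only on $\tau'-\tau$, and here it is solved by $R(u)=\cosh cu$. Also,

$$
\int_{\tau<\tau'}K^2=c^4\int_0^1\frac{1-u}{\cosh^2cu}\,du=c^2\ln\cosh c .
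$$

Therefore

$$
\varphi_0(g)\ge\max_{c>0}\Big(1-\frac{c^2}{2g^2}\Big)\ln\cosh c. \tag{S14}
$$

The choice $c=g$ gives $\varphi_0\ge\frac12\ln\cosh g$. The right side is the value of $p$ for isolated dimers, so $f\ge\chi_{\rm dim}$. The choice $c=g\sqrt{2/3}$ gives $\varphi_0\ge(2/3)^{3/2}g-\frac23\ln2$, which is the bound stated after Eq. (11).

*Upper bounds.* From $\ln W_0\le\int K\le\|K\|/\sqrt2$ we get $\varphi_0\le g^2/4$.

For a second bound, the sets of $m$ non-crossing chords have volume $1/[m!(m+1)!]$, which is the Catalan number divided by $(2m)!$. The Cauchy-Schwarz inequality then gives

$$
W_0\le\sum_m\frac{\|K\|^m}{(m!)^{3/2}}\le\exp\Big(\tfrac32\|K\|^{2/3}\Big).
$$

Maximizing over $\|K\|$ in Eq. (8) yields $\varphi_0\le g$. These two bounds prove the upper bound in Eq. (11).

For Eq. (12), the sum of $P_{xy}$ over the neighbors of $x$ is a Jucys-Murphy element. Its eigenvalues are contents of boxes of Young diagrams [24]. These diagrams have at most $N$ rows, so the sum is at least $-(N-1)$.

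*Dimerized lattice.* If all four $K_{ij}$ equal one function $K$, then $W=\cosh\kappa\ W_0(K)^2$, and the norm in Eq. (6) is $4\int K^2$. This proves Eq. (13).

As $\kappa\to\infty$, the layers of a track at finitely many distinct times become independent and uniform. By dominated convergence,

$$
\frac{W(K)}{\cosh\kappa}-W_0(\bar K)^2\to0,\qquad \bar K=\tfrac14\sum_{ij}K_{ij},
$$

uniformly for $0\le K_{ij}\le g^2$. This range contains every maximizer, by Eq. (S2). Since $\|K\|^2\ge4\int\bar K^2$, Eq. (13) becomes an equality in the limit.

Convexity gives $\partial_gp\ge[p(\kappa,g)-p(\kappa,0)]/g$. Combining this with Eq. (13) and $\varphi_0(g)\ge\frac12\ln\cosh g$ proves Eq. (14).

*High-temperature check.* For small $g$, Eq. (S2) gives $K=g^2+O(g^4)$. For constant $K$ we have $\ln W_0=K/2-K^2/24+O(K^3)$. Hence $\varphi_0=g^2/4-g^4/24+O(g^6)$.

On a uniform hypercubic lattice with coordination number $z$, closed words of length four consist of two pairs of equal swaps. The pairs may interlace unless they are distinct adjacent bonds. At $N=\infty$, the second and fourth cumulants of $H/J$ per site are therefore $z/2$ and $-z-z(z-1)=-z^2$. They give the same two coefficients.
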